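\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QA}{\mathbb{Q}\mathbb{A}}
\newcommand{\sQA}{\mathscr{Q}\mathbb{A}}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\title[Lurking Isometries]{Lurking Isometries and the Quantum Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A20}
\keywords{quantum annulus, dilation theory, operator extension, lurking isometry}

\begin{document}

\begin{abstract}
 For $0<r<1,$ McCullough and Pascoe proved that an invertible operator $T$
 with $\|T\|,\|T^{-1}\|\le r^{-1}$ dilates to an operator of the form $UD,$
 where $U$ is unitary and $D=rI\oplus r^{-1}I,$ and that operators of this
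 form have only trivial dilations subject to the same bounds. We give a
 short proof of their theorem which needs no block matrix computation.
 The dilation comes from writing $T^*T$ as an average of $r^2$ and $r^{-2}$
 and extending the resulting isometry to a unitary.
\end{abstract}

\maketitle

\section{Introduction}
 Throughout, $0<r<1.$ The \emph{quantum annulus} $\QA_r,$ studied by
 Mittal \cite{Mittal}, is the class of invertible operators $T$ on Hilbert
 space such that
\begin{equation}
\label{e:QA}
 r\|h\|\le \|Th\|\le r^{-1}\|h\|
\end{equation}
 for every vector $h;$ equivalently, $\|T\|,\|T^{-1}\|\le r^{-1}.$
 McCullough and Pascoe \cite{MP} found its dilation theory. This note gives
 a simpler proof of their theorem, which is recalled in
 Subsection~\ref{s:statement}. The method is a lurking isometry argument.
 It is compared with the earlier proofs \cite{MP,Pascoe,PPT} in
 Subsection~\ref{s:earlier}.

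\subsection{The quantum annulus}
\label{s:statement}
 Let $T\in B(H)$ and $J\in B(K)$ be invertible. We say $T$ \emph{dilates}
 to $J$ if some isometry $V:H\to K$ satisfies $T^n=V^*J^nV$ for every
 $n\in\mathbb Z,$ and we call the dilation \emph{trivial} if $VH$ reduces
 $J.$ A member of $\QA_r$ is \emph{dilation extremal} if it has no
 nontrivial dilation in $\QA_r.$ We say $T$ \emph{lifts} to $J$ if $JV=VT$
 for an isometry $V.$ A lift is a dilation, since $JV=VT$ gives
 $J^{-1}V=VT^{-1}$ and then $J^nV=VT^n$ for every $n\in\mathbb Z.$

 Write $\sQA_r$ for the class of operators
\begin{equation}
\label{e:UD}
 J=UD, \qquad D=rI_{K_{+1}}\oplus r^{-1}I_{K_{-1}},
\end{equation}
 where $K=K_{+1}\oplus K_{-1}$ is an orthogonal decomposition and
 $U\in B(K)$ is unitary.

\begin{theorem}[{\cite[Theorem~1.1]{MP}}]
\label{t:main}
 The following statements hold.
\begin{enumerate}[(a)]\itemsep=5pt
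 \item \label{i:extremal}
  Each $J\in\sQA_r$ belongs to $\QA_r$ and is dilation extremal there.
 \item \label{i:rep}
  If $J\in \sQA_r$ acts on $K,$ then $\pi(J)\in\sQA_r$ for every unital
  $*$-representation $\pi$ of $B(K)$ on a Hilbert space.
 \item \label{i:dilate}
  Each $T\in\QA_r$ dilates to some $J\in\sQA_r.$
\end{enumerate}
\end{theorem}

 We prove item~\eqref{i:dilate} in the stronger form of \cite{PPT}: if $T$
 acts on $H,$ then it lifts to a $J\in\sQA_r$ acting on $H\oplus H.$

\subsection{Earlier proofs}
\label{s:earlier}
 In \cite{MP}, item~\eqref{i:dilate} is first obtained when the spectrum of
 $(T^*T)^{1/2}$ is a finite subset of $(r,r^{-1}),$ using a trick of Nelson
 and the universal covering map of the annulus. Approximation and Arveson's
 extension theorem then give the general case. Item~\eqref{i:extremal} is
 derived from \cite[Proposition~3.2]{MP}, which uses the spectral theorem
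 to describe $\QA_r$ and $\sQA_r$ by the conditions $\beta(T)\succeq0$ and
 $\beta(T)=0$ respectively, where
\[
 \beta(T)=r^2+r^{-2}-T^*T-(T^*T)^{-1}.
\]

 The simplest proof of item~\eqref{i:dilate} that we know in the literature
 is that of Pal, Pascoe and Tomar \cite[Theorem~2.1]{PPT}, which builds on
 a construction of Pascoe \cite[Theorem~1]{Pascoe}. They exhibit the lift
\begin{equation}
\label{e:hatT}
 \hat T=\begin{pmatrix} T & T(T^*T)^{-1/2}\beta(T)^{1/2}\\
   0 & (T^*)^{-1}\end{pmatrix}.
\end{equation}
 To check it, one needs $\beta(T)\succeq 0$ and the fact that
 $\beta(T)^{1/2}$ commutes with $(T^*T)^{1/2}.$ One then computes the block
 matrices $\hat T^{-1},$ $\hat T^*\hat T$ and $(\hat T^*\hat T)^{-1},$ finds
 $\beta(\hat T)=0,$ and appeals to \cite[Proposition~3.2]{MP} to reach the
 form \eqref{e:UD}.

 The proof below has none of these steps. It starts from $D$ and embeds $H$
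 so that $D$ changes the length of each vector exactly as $T$ does. A
 unitary $U$ then moves the image into place. Thus $J$ arrives already in
 the form \eqref{e:UD}, and there is no formula for it to guess or verify.
 Items~\eqref{i:extremal} and \eqref{i:rep} are also read directly from
 \eqref{e:UD}, so $\beta$ is not needed anywhere. Two textbook facts are
 used: a positive operator has a positive square root, and a bounded
 invertible map between Hilbert spaces preserves dimension.

 The ingredients are classical. The embedding is the usual one for dilating
 a positive contraction to a projection, which goes back to Naimark (see
 also Halmos \cite{Halmos}). Badea and Suciu \cite{BS} use it in their study
 of $2$-isometric dilations. Reading an equality of norms as an isometry and
 extending that isometry to a unitary is the lurking isometry argument,
 familiar from And\^o's theorem \cite{Ando} and from Pick interpolation
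 \cite{AM}. We have not found the two applied to $\QA_r$ before.

\subsection{Reader's guide}
 Sections~\ref{s:lurking} and \ref{s:QA} make up the whole proof of
 Theorem~\ref{t:main}. Section~\ref{s:remarks}, which the proof does not
 use, finds the smallest possible dilation and relates the construction
 to \eqref{e:hatT}.

\section{The Lurking Isometry}
\label{s:lurking}

\begin{lemma}
\label{l:lurking}
 Let $T\in B(H)$ and $D\in B(K)$ be invertible and let $V:H\to K$ be an
 isometry. If $\|DVh\|=\|Th\|$ for all $h\in H,$ then $UDV=VT$ for some
 unitary $U\in B(K).$
\end{lemma}

\begin{proof}
 The subspaces $M=VH$ and $DM$ are closed, and by hypothesis
 $DVh\mapsto VTh$ is an isometry of $DM$ onto $M.$ The invertible operator
 $D^*$ maps $(DM)^\perp$ onto $M^\perp,$ so these complements have the same
 dimension. Hence the isometry extends to a unitary $U$ on $K.$
\end{proof}

\section{The Quantum Annulus}
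\label{s:QA}

\subsection{The dilation}
\label{s:dilation}

\begin{proof}[Proof of Theorem~\ref{t:main} item~\eqref{i:dilate}]
 Let $T\in\QA_r$ act on $H.$ By \eqref{e:QA}, the operator
 $Q=(T^*T-r^2I)/(r^{-2}-r^2)$ satisfies $0\preceq Q\preceq I,$ and
\begin{equation}
\label{e:average}
 T^*T=r^2(I-Q)+r^{-2}Q.
\end{equation}
 Put $K=H\oplus H$ and
\[
 D=rI\oplus r^{-1}I, \qquad Vh=(I-Q)^{1/2}h\,\oplus\, Q^{1/2}h.
\]
 Then $\|Vh\|=\|h\|,$ and \eqref{e:average} says that $\|DVh\|=\|Th\|.$
 By Lemma~\ref{l:lurking}, $T$ lifts to $UD\in\sQA_r$ for some unitary $U.$
\end{proof}

\subsection{The dilation boundary}
 Let $J=UD$ be as in \eqref{e:UD}.

\begin{proof}[Proof of Theorem~\ref{t:main} item~\eqref{i:extremal}]
 Since $J$ is invertible and $\|Jk\|=\|Dk\|,$ it is in $\QA_r.$ Suppose $J$
 dilates to $F\in\QA_r.$ Regard $K$ as a subspace of the space on which $F$
 acts, with orthogonal projection $P,$ so that $J^{\pm1}=PF^{\pm1}|_K.$
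 We have
\begin{align*}
 \|Fk\| &\le r^{-1}\|k\|=\|Jk\|=\|PFk\| && (k\in K_{-1}),\\
 \|F^{-1}Jk\| &\le r^{-1}\|Jk\|=\|k\|=\|PF^{-1}Jk\| && (k\in K_{+1}).
\end{align*}
 A vector that $P$ does not shorten is fixed by $P.$ So $Fk=Jk$ in the first
 case and $F^{-1}Jk=k$ in the second. Thus $F=J$ on both summands, and
 $FK\subseteq K.$ Finally, $J^*=U^*(UDU^*)$ is in $\sQA_r$ and dilates to
 $F^*\in\QA_r,$ so the same argument gives $F^*K\subseteq K.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} item~\eqref{i:rep}]
 If $E$ is the orthogonal projection onto $K_{+1},$ then
\[
 \pi(J)=\pi(U)\big(r\,\pi(E)+r^{-1}(I-\pi(E))\big),
\]
 where $\pi(U)$ is unitary and $\pi(E)$ is an orthogonal projection.
\end{proof}

\section{Further remarks}
\label{s:remarks}

\subsection{The smallest dilation}
 The same argument shows exactly which operators $D$ can occur. Here the
 rank of an operator is the dimension of the closure of its range.

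\begin{proposition}
\label{p:smallest}
 Let $T\in\QA_r,$ and fix $K$ and $D$ as in \eqref{e:UD}. Then $T$ dilates
 to $UD$ for some unitary $U$ if and only if
\[
 \dim K_{+1}\ge\rank(r^{-2}I-T^*T), \qquad
 \dim K_{-1}\ge\rank(T^*T-r^2I).
\]
 In that case the dilation can be chosen to be a lift.
\end{proposition}

\begin{proof}
 With $Q$ as in \eqref{e:average}, the two ranks are those of $I-Q$ and
 $Q.$ If the inequalities hold, then the closures of the ranges of
 $(I-Q)^{1/2}$ and $Q^{1/2}$ embed isometrically in $K_{+1}$ and $K_{-1}$
 respectively, and the proof in Subsection~\ref{s:dilation} applies.

 Conversely, suppose $T$ dilates to $J=UD$ by an isometry $V.$ If
 $h\perp V^*K_{-1},$ then $Vh\in K_{+1}$ and
 $\|Th\|\le\|DVh\|=r\|h\|,$ so $Qh=0.$ Hence the range of $Q$ lies in the
 closure of $V^*K_{-1},$ and $\rank Q\le\dim K_{-1}.$ Likewise, if
 $h\perp T^*V^*UK_{+1},$ then $U^*VTh\in K_{-1}$ and
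\[
 \|h\|=\|V^*D^{-1}U^*VTh\|\le r\|Th\|,
\]
 so $(I-Q)h=0.$ Hence $\rank(I-Q)\le\dim K_{+1}.$
\end{proof}

 In particular, if an $n\times n$ matrix in $\QA_r$ has exactly $m$ singular
 values in $\{r,r^{-1}\},$ counted with multiplicity, then its smallest
 dilation in $\sQA_r$ has size $2n-m.$

\subsection{The explicit lift}
 Lemma~\ref{l:lurking} leaves $U$ free on $(DM)^\perp,$ and one choice
 recovers \eqref{e:hatT}. In the notation of Subsection~\ref{s:dilation},
 the matrix
\[
 R=\begin{pmatrix} (I-Q)^{1/2} & -Q^{1/2}\\ Q^{1/2} & (I-Q)^{1/2}\end{pmatrix}
\]
 is unitary and has first column $V.$ From
 $T^*T\beta(T)=(r^{-2}-r^2)^2Q(I-Q)$ one finds $\hat T^*\hat T=R^*D^2R.$
 Therefore $U=R\hat TR^*D^{-1}$ is unitary and $UDV=VT.$ So the lift of
 \cite{Pascoe,PPT} is, up to unitary equivalence, among those produced here.
 Its explicit form has its own uses, for instance for doubly commuting
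 tuples \cite{Tomar}, but Theorem~\ref{t:main} does not depend on making
 this choice.

\begin{thebibliography}{99}

\bibitem{AM}
 J.~Agler and J.~E. McCarthy,
 \emph{Pick Interpolation and Hilbert Function Spaces},
 Graduate Studies in Mathematics 44, Amer. Math. Soc., 2002.

\bibitem{Ando}
 T.~And\^o,
 \emph{On a pair of commutative contractions},
 Acta Sci. Math. (Szeged) 24 (1963), 88--90.

\bibitem{BS}
 C.~Badea and L.~Suciu,
 \emph{Hilbert space operators with two-isometric dilations},
 arXiv:1903.01772.

\bibitem{Halmos}
 P.~R. Halmos,
 \emph{Normal dilations and extensions of operators},
 Summa Brasil. Math. 2 (1950), 125--134.

\bibitem{MP}
 S.~McCullough and J.~E. Pascoe,
 \emph{Geometric dilations and operator annuli},
 J. Funct. Anal. 285 (2023), no.~7, Paper No.~110035; arXiv:2202.08872.

\bibitem{Mittal}
 M.~Mittal,
 \emph{Function theory on the quantum annulus and other domains},
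 Ph.D. thesis, University of Houston, 2010.

\bibitem{PPT}
 S.~Pal, J.~E. Pascoe and N.~Tomar,
 \emph{Spectral constants for the quantum annulus},
 arXiv:2601.17560.

\bibitem{Pascoe}
 J.~E. Pascoe,
 \emph{The spectral constant for the quantum cross and asymptotically sharp
 bounds for annuli},
 Acta Sci. Math. (Szeged) (2026); arXiv:2505.06230.

\bibitem{Tomar}
 N.~Tomar,
 \emph{Regular quantum annulus unitary dilation and applications},
 arXiv:2606.14366.

\end{thebibliography}

\end{document}
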